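\documentclass[aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Compression, Backbones and Configurational Entropy in Glassy Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Snapshots of a glass taken a short time apart share a backbone, and it has been proposed that compressing them together separates the vibrational from the configurational entropy. Here we determine exactly what this procedure measures, and give one that needs only three snapshots. For $N$ snapshots of $V$ sites placed side by side, the Lempel--Ziv code length per symbol tends to $\min\{s_{tot},\,s_{vib}(1+\log V/\log N)\}$, so that at fixed $N$ the backbone goes undetected in the thermodynamic limit. If three snapshots are instead stacked site by site, the file sizes give both entropies, and they also give the error of the {\it best possible} backbone to within a factor of three. Neither the times nor the dynamics need be known. For equilibrium dynamics with detailed balance, we construct a single tree of metastable states whose entropy at each lifetime is the measured one, with errors controlled by the same data and without assuming a spectral gap.
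\end{abstract}

\maketitle

Watched for less than its structural relaxation time $\tau_\alpha$, a supercooled liquid looks like a solid: its particles rattle around a disordered backbone, which is renewed only much later. Its entropy is accordingly divided into a vibrational part, for the rattling, and a configurational part, for the choice of backbone \cite{Kauzmann}. Let $X$ denote a snapshot and $Y$ its backbone. Writing $H$ for Shannon entropy and $s$ for entropy per site, we have
\begin{equation}
s_{tot}=s(X),\qquad s_{vib}=s(X|Y),\qquad s_{conf}=s_{tot}-s_{vib}.
\end{equation}
When the snapshot determines the backbone, $s_{conf}$ is simply $s(Y)$.

The difficulty is to say what $Y$ is. The usual methods, reviewed in Ref.~\cite{Review}, settle this by a prescription, such as a quench to an energy minimum or a coupling to a reference configuration. Javerzat {\it et al.} \cite{Javerzat} have recently obtained $s_{conf}$ numerically from the recurrence of patches \cite{KL}, mainly after removing the vibrations by quenching or time averaging. Biroli and Kurchan \cite{BK} defined a configurational entropy for states of finite lifetime. Their states come from the construction of Gaveau and Schulman \cite{GS}, which requires a gap in the relaxation spectrum; an extensive system does not have one in general, because the rates of independent slow regions add.

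Fraenkel, Kurchan and Levine (FKL) \cite{FKL} proposed to let a compression algorithm find the backbone. They concatenate $N$ snapshots, and argue that if these share a backbone, the length of the compressed file for a large system is
\begin{equation}\label{FKL}
{\cal L}\simeq S_{conf}+NS_{vib},
\end{equation}
where capitals denote extensive entropies. Independent snapshots would give $N(S_{conf}+S_{vib})$. As the time window grows, ${\cal L}/N$ should therefore show two plateaus, separated by $S_{conf}$. Their argument is heuristic and supported by simulations. It assumes that a backbone exists and that the algorithm exploits it.

In this Letter we remove both assumptions. We first derive the exact law which replaces Eq.~(\ref{FKL}) for the FKL protocol. We then give a three-snapshot protocol which comes with its own error bar, and show that a plateau is not only a consequence of a backbone but implies one. The results are analytical, and complete proofs are given in the Supplementary Material.

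The LZ77 algorithm \cite{LZ77} cuts a string into phrases, each being the longest available copy of earlier text. A string of length $\Omega$ with $z$ phrases is assigned the length ${\cal L}=z\log z+2z\log(\Omega/z)$ \cite{Martiniani,Cavagna}; logarithms are natural throughout. For a single snapshot, ${\cal L}/\Omega$ estimates the entropy per site \cite{LZ86,Martiniani,Avinery}. We take snapshots to be translation-invariant random fields on $\mathbb Z^d$ with $q$ states per site, observed in a cube of $V=2^{md}$ sites and read along a Z-order or Hilbert curve. In the FKL protocol they are read one after another, so that $\Omega=NV$.

\medskip
\noindent{\bf Theorem 1.} {\it
(a) Let $(X,Y)$ be a stationary ergodic field with finite alphabets and $s_{vib}>0$. Let the $N$ snapshots come in groups of $n$. Different groups have independent backbones, and the snapshots of a group are drawn independently from $P(X|Y)$. If $V\to\infty$ with $\log N=o(V)$ and $\log n/\log(NV)\to\theta$, then
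\begin{equation}\label{law}
\frac{\cal L}{NV}\;\longrightarrow\;\min\Big\{s_{tot},\,\frac{s_{vib}}{\theta}\Big\}
\end{equation}
in mean. For $\theta=0$ the limit is $s_{tot}$.

(b) Let $N$ be fixed, and let $X_1,\dots,X_N$ be any jointly stationary ergodic snapshots with a common law and with $s(X_j|X_i)>0$ for $i\ne j$. Then ${\cal L}/NV\to s_{tot}$ in mean.}
\medskip

The two terms in Eq.~(\ref{law}) correspond to two ways of finding a copy. A phrase may be copied from anywhere in the file, which yields matches of length $\log(NV)/s_{tot}$. It may also be copied from the same place in a snapshot with the same backbone, which yields matches of length $\log n/s_{vib}$. The algorithm takes the longer one, and pays $\log(NV)$ in either case.

On the lower plateau $n=N$, and the configurational entropy inferred from the FKL protocol is asymptotically
\begin{equation}\label{apparent}
s_{conf}^{\,apparent}=\max\Big\{0,\;s_{conf}-s_{vib}\frac{\log V}{\log N}\Big\}.
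\end{equation}
It vanishes unless $N$ exceeds $V^{s_{vib}/s_{conf}}$, and is correct only if $N$ grows faster than every power of $V$. For example, take independent spins of which $80\%$ are frozen, so that $s_{vib}/s_{conf}=1/4$. A plateau appears at $N\sim V^{1/4}$, but $10\%$ accuracy requires $N\sim V^{5/2}$. The first condition is easily met in a small sample, so there is no conflict with the plateaus seen in Ref.~\cite{FKL}. Part (b) shows that at fixed $N$ the failure is not an artifact of an idealized backbone, since it allows any correlations in time.

Cavagna {\it et al.} \cite{Cavagna} noticed numerically that serial coding is insensitive to time correlations. A related competition between quenched and annealed entropies governs the longest common substring in a random environment \cite{GRS}, and Ref.~\cite{LF} bounds the performance of deduplication on noisy copies. We have not found the law (\ref{law}) in the literature.

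The remedy begins with interlacing the snapshots, as was done in a different form in Ref.~\cite{Cavagna}. Take three snapshots $X_1,X_2,X_3$. For each nonempty subset $J$ of them, merge the symbols found at each site into one letter of a larger alphabet, and compress the resulting single picture. By Theorem 1(b) with $N=1$, for ergodic fields the seven file sizes give the joint entropies $S_J$ up to $o(V)$. From these we form
\begin{align}
\hat S_{conf}&=\tfrac12\,(S_1+S_2+S_3-S_{123}),\qquad \hat S_{vib}=\tfrac13\,(S_{123}-\hat S_{conf}),\label{est}\\
D&=2(S_{12}+S_{13}+S_{23})-(S_1+S_2+S_3)-3S_{123}.\label{defect}
\end{align}
All three are symmetric, so even the order of the snapshots may be unknown. We call $D$ the defect. It is the sum of the three conditional mutual informations $I(X_i;X_j|X_k)$, and so is nonnegative.

To see what the defect means, let $Y$ be any candidate for the backbone, that is, any finite random variable defined jointly with the snapshots. Describing $Y$ once, and then each snapshot of $J$ separately given $Y$, wastes
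\begin{equation}\label{waste}
a_J=H(Y)+\sum_{j\in J}H(X_j|Y)-S_J\;\ge\;0 .
\end{equation}
Here $a_{123}$ is the error in Eq.~(\ref{FKL}) for $N=3$, and $a_j=H(Y|X_j)$ is the error in writing $S_j=S_{conf}+S_{vib}$. Thus ${\cal E}(Y)=a_1+a_2+a_3+a_{123}$ is the total error of the FKL picture for this choice of backbone. Set $\lambda(x)=\log(x+2)+2$.

\medskip
\noindent{\bf Theorem 2.} {\it Let $X_1,X_2,X_3$ be any three finite random variables.

(a) Every $Y$ satisfies ${\cal E}(Y)\ge D/3$, and
\begin{equation}
\big|H(Y)-\hat S_{conf}\big|\le\tfrac12{\cal E}(Y),\qquad
\Big|\tfrac13\sum_jH(X_j|Y)-\hat S_{vib}\Big|\le\tfrac12{\cal E}(Y).
\end{equation}

(b) Some function $Y$ of $X_1$ and $X_2$ satisfies ${\cal E}(Y)\le 3D+6\lambda(D)$.}
\medskip

Since $\lambda(D)=O(\log V)$, the error per site of the best backbone lies asymptotically between $D/3V$ and $3D/V$. If the defect is small compared with $\hat S_{conf}$, a good backbone exists, and every good backbone has nearly the entropy $\hat S_{conf}$. If it is not small, no choice of $Y$ can justify the decomposition. Nothing is assumed about the dynamics, so the test applies equally to aging and driven systems.

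The third snapshot matters, because the mutual information of a pair need not be carried by any common variable \cite{GK}. That it is so carried for a triple with small conditional informations is known in information theory, through the Ahlswede--K\"orner lemma and Romashchenko's criterion \cite{MMRV,Rom}. Theorem 2 is a quantitative form of this principle, with constants independent of the size of the system, obtained by the sampling method of Refs.~\cite{LEG,LA}.

Before turning to general equilibrium dynamics, let us compare the two protocols on the Ising example of FKL, taken on the infinite square lattice at $k_BT=3J$. Each site is slow with probability $0.8$. Slow spins undergo heat-bath updates at rate $p$, the others at rate $1$, and snapshots are a time $t$ apart. We record in each snapshot which sites are slow; the backbone consists of these labels and the slow spins. For every $p,t>0$ and every fixed $N$, the serial protocol returns $s_{tot}$ as $V\to\infty$, whether or not the labels are recorded. Its lower plateau thus disappears. For the stacked protocol, $D/V\to0$ and $\hat S_{vib}/V\to s_{vib}$ when $t\to\infty$ and $pt\to0$, uniformly in large volumes.

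We now consider an arbitrary continuous-time Markov chain $X_t$ on a finite set of configurations, in equilibrium and obeying detailed balance. Define
\begin{equation}
I(t)=I(X_0;X_t),\qquad \Delta(t)=I(t)-I(2t).
\end{equation}
For three snapshots a time $t$ apart, the Markov property gives $\hat S_{conf}=I(t)$ and $D=2\Delta(t)$. The defect is thus the slope of the measured curve against $\log t$, and a small defect is a plateau.

In this setting we can ask for metastable states in the strict sense: a partition of configuration space, the same at all times, which assigns to $X_t$ the state $Y_t=\varphi(X_t)$. We measure its quality at time $t$ by
\begin{equation}
{\cal E}_t(\varphi)=H(Y_t|Y_0)+I(X_0;X_t|Y_t).
\end{equation}
The first term measures how much the state changes. It also controls the survival probability, since $-\langle\log P(Y_t=Y_0|Y_0)\rangle\le H(Y_t|Y_0)$. The second term measures how far the system is from equilibrium within its state. It is the mean relative entropy between the law of $X_t$, given $X_0$ and $Y_t$, and the Gibbs measure restricted to $Y_t$.

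\medskip
\noindent{\bf Theorem 3.} {\it
(a) Every partition satisfies ${\cal E}_t(\varphi)\ge\Delta(t)/2$ and $|H(Y_0)-I(t)|\le{\cal E}_t(\varphi)$.

(b) For any times $0<t_1<\dots<t_K$ there is a random sequence of partitions $\varphi_1,\dots,\varphi_K$, each a coarsening of the previous one, such that for every $k$
\begin{equation}
\big\langle{\cal E}_{t_k}(\varphi_k)\big\rangle\le3\Delta(t_k)+K\lambda\big(\Delta(t_k)\big).
\end{equation}
}
\medskip

The average is over the random partitions, so for $K=1$ some fixed partition obeys the bound. In that case the construction is simple to state. Draw once and for all a unit exponential number $W_y$ for each configuration $y$, and assign $x$ to the $y$ which minimizes $W_y/P_t(y|x)$, where $P_t$ is the transition probability. This plays the role of an inherent structure at finite temperature and finite lifetime. For general $K$ the states form one tree, so that systems with several plateaus are described at once. Wherever $I(t)$ is flat, it is the entropy of states which persist and are internally thermalized. Wherever it is steep, no such states exist.

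It remains to discuss length scales. By Theorem 1, the mean length $\Omega/z$ of the repeated motifs in the serial file is asymptotically $\log(NV)/\min\{s_{tot},s_{vib}/\theta\}$. It grows with the sample, and at leading order contains nothing beyond the two entropies. Theorem 2, on the other hand, may be applied to a patch of any side $\xi$, and it decides whether that patch has a backbone of its own. Tiling a stationary system with such patches gives a {\it local} backbone, whose error per site is at most $3\lim_{V\to\infty} D/V$ plus a term that vanishes as $\xi\to\infty$. We do not address whether the required $\xi$ diverges at a glass transition.

We have shown that the separation of vibrational and configurational entropy can be tested on the data, and that three snapshots suffice both for the test and for the measurement. Theorems 2 and 3 are statements about entropies and hold at every size. The passage from entropies to file sizes is asymptotic, and we give no rate for it. Likewise, the backbones are shown to exist but not to be cheap to compute; the point of the protocol is that their entropy can be measured without finding them.

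\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplementary Material}

\subsection*{Serial compression: proof of Theorem 1}

We use only two properties of the scan. Every dyadic cube is read in one stretch, and cubes of a given size are read in at most $K_0$ different internal orders, with $K_0$ independent of the size.

We also use only two properties of the parsing. They hold whether or not a fresh symbol is appended to each copy.
\begin{itemize}
\item[(P1)] No word occurs more than $q+1$ times as a phrase. Otherwise two equal phrases would be followed by the same symbol, and the later one would not be maximal.
\item[(P2)] The string contains at most $z\ell$ distinct words of length $\ell$ \cite{RRRS}. Indeed, the first occurrence of a word must contain the last symbol of some phrase.
\end{itemize}

Let $r$ be the claimed limit. We show that $\limsup\langle z\log\Omega/\Omega\rangle\le r$, and that the positive part of $r-z\log\Omega/\Omega$ tends to zero in mean. Together these give $z\log\Omega/\Omega\to r$ in mean. The theorem follows, because ${\cal L}=z\log\Omega+z\log(\Omega/z)$ and $z/\Omega\to0$.

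\medskip
\noindent{\it Upper bound.} This is a variant of Ziv's inequality \cite{CT}. Cut each snapshot into dyadic cells $C$ of a fixed number $b$ of sites. We assign a probability to the word in each cell, and a class to each phrase, in one of two ways.
\begin{itemize}
\item[(i)] The probability is the law of the word, averaged over the internal orders. The class of a phrase is its starting position modulo $b$, so there are $G=b$ classes.
\item[(ii)] The probability is $P(X_C|Y_C)$, with the backbone of the group in question. The class of a phrase is its group and its starting site, except that a phrase running past the end of its group has a class to itself. There are $G\le2\Omega/n$ classes.
\end{itemize}
Let ${\cal I}$ be the sum over all cells of minus the logarithm of the assigned probability. Then $\langle{\cal I}\rangle/\Omega$ is at most $[H(X_C)+\log K_0]/b$ in case (i), and equals $H(X_C|Y_C)/b$ in case (ii).

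Give each phrase a weight $Q$: the product of the probabilities of its complete cells, times $1/q$ for each of its remaining symbols, of which there are fewer than $2b$. Say that two phrases have the same type if they have the same class and length. For given backbones, all phrases of one type $u$ are weighted by the same probability distribution on words. By (P1), their weights sum to at most $q+1$. If there are $z_u$ of them, Jensen's inequality gives
\[
\sum_u z_u\log\frac{z_u}{q+1}\;\le\;-\sum_{\rm phrases}\log Q\;\le\;{\cal I}+2bz\log q .
\]
A positive integer variable of mean $\mu$ has entropy at most $\log(e\mu)$, and the mean phrase length is $\Omega/z$. The distribution $z_u/z$ therefore has entropy at most $\log G+\log(e\Omega/z)$. Hence
\begin{equation}\label{ziv}
z\log\frac{z^2}{c\,G\,\Omega}\le{\cal I},\qquad c=e(q+1)q^{2b}.
\end{equation}
If $z<\Omega/(\log\Omega)^2$, then $z\log\Omega/\Omega<1/\log\Omega$. Otherwise the logarithm in Eq.~(\ref{ziv}) is at least $(1-o(1))\log\Omega$ in case (i), and at least $(\theta-o(1))\log\Omega$ in case (ii). We take means, let $V\to\infty$, and then let $b\to\infty$. Case (i) gives the bound $s_{tot}$, in both parts of the theorem. Case (ii) gives $s_{vib}/\theta$ in part (a), when $\theta>0$.

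\medskip
\noindent{\it Lower bound: preliminaries.} We may assume $r>0$. Fix $0<\rho<r$ and a large constant $\kappa$, and set $\ell=\lceil\log\Omega/\rho\rceil$. Then $\ell\to\infty$, $\ell=o(V)$ and $\Omega\le e^{\rho\ell}$. Cut the sample into equal dyadic cubes $R$, called rooms, with $\kappa\ell\le|R|<2^d\kappa\ell$. A {\it window} is a stretch of $\ell$ consecutive symbols within one room of one snapshot, and $B$ denotes its set of sites. There are at least $(1-1/\kappa)\Omega$ windows. We will show that almost all of them carry different words, and then apply (P2).

We need the Shannon--McMillan theorem in the following form \cite{Kieffer}. If $Z$ is a stationary ergodic field with finite alphabet, then $-|F|^{-1}\log P(Z_F)\to s(Z)$ in mean along any sequence of finite sets $F$ whose boundary-to-volume ratio tends to zero. For any fixed cell size, each of the sets $B$, $R$ and $R\setminus B$ is a union of cells up to a bounded number of sites. The theorem therefore applies to every sequence of such sets, and so holds uniformly over them.

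We also use the standard formula $s(X|Y)=H(X_{\bf 0}|X_{<{\bf 0}},Y)$, where $<$ is any lexicographic order on sites. Combined with the chain rule, it gives
\begin{equation}\label{lex}
H(X_F|Y)\ge|F|\,s(X|Y),\qquad H(Z_R|Z_{\cal H})\ge|R|\,s(Z).
\end{equation}
Here ${\cal H}$ is any of the $2d$ half-spaces lying beyond a face of $R$; for the second inequality, choose the order so that ${\cal H}$ precedes $R$. Every other room lies in one of these half-spaces.

\medskip
\noindent{\bf Lemma 1.} {\it Fix $\epsilon>0$, and let $F$ be $B$ or $R$. In each case below, a list of configurations determined by $U$ and having at most $e^{|F|(\sigma-\epsilon)}$ entries contains $X_F$ with probability $o(1)$, uniformly.

(A) $U$ is independent of $X$, and $\sigma=s(X)$.

(B) $U=Y$, where $(X,Y)$ is stationary ergodic with finite alphabets, and $\sigma=s(X|Y)$.

(C) $U=Z_{\cal H}$, where $Z$ is a stationary field with finite alphabet having $X$ as a component, and $\sigma=s(X)$.}

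\medskip
\noindent{\it Proof.} In each case $H(X_F|U)\ge|F|(\sigma-o(1))$. This is immediate in (A) and (B). In (C) it holds because Eq.~(\ref{lex}) gives $I(X_F;U)\le H(Z_R)-|R|s(Z)=o(|R|)$, and $|R|/|F|$ is bounded.

By the Shannon--McMillan theorem, there is also a typical list, determined by $U$, which has at most $e^{|F|(\sigma+o(1))}$ entries and contains $X_F$ with probability $1-o(1)$. In (B) one applies the theorem to both $(X,Y)$ and $Y$.

Let $\pi$ be the probability that $X_F$ is in the given list. Describe $X_F$ by stating whether it is in the given list, in the typical list, or in neither, and then giving its index. This shows that
\[
H(X_F|U)\le\log3+|F|\big[\pi(\sigma-\epsilon)+(1-\pi)\sigma+o(1)\big].
\]
Comparing the two bounds gives $\pi\epsilon\le o(1)$. \hfill$\square$

\medskip
\noindent{\it Lower bound: part (a).} Choose $\epsilon>0$ with $\rho<s_{tot}-3\epsilon$ and $\theta\rho<s_{vib}-\epsilon$. Let ${\cal T}_B$ be the set of words $w$ with $P(X_B=w|Y_B)\ge e^{-\ell(s_{vib}+\epsilon)}$. It depends only on $Y_B$, and has at most $e^{\ell(s_{vib}+\epsilon)}$ elements. Call a window {\it good} if its word $w$ satisfies
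\[
w\in{\cal T}_B\qquad\text{and}\qquad P(X_B=w|Y)\le e^{-\ell(s_{vib}-\epsilon)} .
\]
Each window is good with probability $1-o(1)$. The first condition follows from the Shannon--McMillan theorem. The second follows from Lemma 1(B), since fewer than $e^{\ell(s_{vib}-\epsilon)}$ words violate it.

Fix a window $B\subset R$ in a snapshot $X$ with backbone $Y$, and let $w$ be its word. We claim that $w$ appears in an earlier good window with probability $o(1)$, uniformly. There are four places where that window could lie.

\begin{enumerate}
\item {\it In another group.} The words of other groups form a list which is independent of $X$ and has at most $\Omega\le e^{\rho\ell}$ entries. Lemma 1(A) applies.

\item {\it In the same snapshot, in another room.} For each ${\cal H}$, the words of the windows in ${\cal H}$ form a list which is determined by $X_{\cal H}$ and has at most $e^{\rho\ell}$ entries. Lemma 1(C) applies.

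\item {\it In the same snapshot and the same room.} Then $X_R$ can be rebuilt from $X_{R\setminus B}$ and the starting point of the earlier window, by copying one symbol at a time. This works even if the two windows overlap. Unless $X_{R\setminus B}$ is atypical, $X_R$ therefore lies in a fixed list with at most $|R|\,e^{(|R|-\ell)(s_{tot}+o(1))}$ entries. Since $\ell/|R|>2^{-d}/\kappa$ and $s_{tot}>0$, Lemma 1(A) applies with $F=R$.

\item {\it In another snapshot of the same group.} Let $M(w)$ be the number of window positions $B'$ with $w\in{\cal T}_{B'}$. Given $X$ and $Y$, conditional independence and the definition of a good window bound the probability of this case by
\begin{equation}\label{union}
n\,M(w)\,e^{-\ell(s_{vib}-\epsilon)} .
\end{equation}
Positions in $R$ contribute at most $|R|$ to $M(w)$. The contribution $M_{\cal H}(\cdot)$ of positions in ${\cal H}$ is determined by $Y_{\cal H}$, and its sum over all words is at most $Ve^{\ell(s_{vib}+\epsilon)}$. Hence at most $e^{\ell(s_{tot}-\epsilon)}$ words have $M_{\cal H}>Ve^{\ell(s_{vib}-s_{tot}+2\epsilon)}$. By Lemma 1(C) with $Z=(X,Y)$, the word $w$ is among them with probability $o(1)$. Outside these $2d$ events, (\ref{union}) is at most
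\[
n|R|\,e^{-\ell(s_{vib}-\epsilon)}+2d\,nV\,e^{-\ell(s_{tot}-3\epsilon)} .
\]
Both terms tend to zero, because $n\le e^{(\theta\rho+o(1))\ell}$ and $nV\le e^{\rho\ell}$.
\end{enumerate}

This proves the claim. Let $\Gamma\le\Omega$ be the number of good windows whose word appears in no earlier good window. We have shown that $\langle\Gamma\rangle\ge(1-1/\kappa-o(1))\Omega$. These windows carry distinct words, so $z\ge\Gamma/\ell$ by (P2). The positive part of $r-z\log\Omega/\Omega$ thus has mean at most $r-\rho(1-1/\kappa)+o(1)$. Letting $\rho\to r$ and $\kappa\to\infty$ completes part (a).

\medskip
\noindent{\it Lower bound: part (b).} Take $\rho<s_{tot}$, call every window good, and fix a window in $X_j$. Case 3 is unchanged. Windows in other rooms, of any snapshot, are handled as in case 2, with $Z=(X_1,\dots,X_N)$. Windows in the same room of another snapshot $X_i$ form a list which is determined by $X_i$ and has at most $|R|=e^{o(\ell)}$ entries. Since $s(X_j|X_i)>0$, Lemma 1(B) applies with $Y=X_i$. The conclusion follows as before. \hfill$\square$

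\subsection*{Existence of a backbone: proofs of Theorems 2 and 3}

The following lemma is a version of the strong functional representation lemma \cite{LEG}, with side information treated as in Ref.~\cite{LA}. We include its short proof. What matters for us is that $B^*$ does not depend on the choice of $C$.

\medskip
\noindent{\bf Lemma 2.} {\it Let $A,B,C$ be finite random variables, with $B$ and $C$ independent given $A$. Let $W=(W_b)$ be independent unit exponential variables, independent of $(A,C)$, and let $B^*$ be the value $b$ minimizing $W_b/P(b|A)$. Then $(A,C,B^*)$ has the law of $(A,C,B)$, and
\[
H(B^*|C,W)\le I+\lambda(I),\qquad I=I(A;B|C).
\]}

\noindent{\it Proof.} Given $A=a$, the variables $W_b/P(b|a)$ are independent exponentials with rates $P(b|a)$. The minimizer thus has law $P(\cdot|a)$, and the minimum $\mu$ is a unit exponential independent of it. This proves the first statement.

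Given $C=c$, rank the values $b$ by increasing $W_b/P(b|c)$, and let $k$ be the rank of $B^*$. Then $B^*$ is determined by $(k,C,W)$, so it suffices to bound $H(k)$.

Condition on $a$, $c$, $B^*=b$ and $\mu$, and set $\gamma=P(b|a)/P(b|c)$. Then $W_b=\mu P(b|a)$, and $b'$ precedes $b$ when $W_{b'}<\mu\gamma P(b'|c)$. Each $W_{b'}$ with $b'\ne b$ is an exponential conditioned to exceed a threshold, so this has probability at most $\mu\gamma P(b'|c)$. Summing over $b'$ and averaging over $\mu$, the mean of $k$ given $(a,c,b)$ is at most $1+\gamma$. Since $\langle\log\gamma\rangle=I$ and $\langle1/\gamma\rangle\le1$, Jensen's inequality gives
\[
\langle\log k\rangle\le\langle\log\gamma\rangle+\langle\log(1+1/\gamma)\rangle\le I+\log2\equiv\nu .
\]
Compare the law of $k$ with the distribution proportional to $k^{-1-1/\nu}$, whose normalizing sum is at most $1+\nu$. This yields $H(k)\le\nu+1+\log(1+\nu)\le I+\lambda(I)$. \hfill$\square$

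\medskip
\noindent{\it Proof of Theorem 2.} Substituting Eq.~(\ref{waste}) into Eqs.~(\ref{est}) and (\ref{defect}) gives the identities
\begin{align*}
D&=\textstyle\sum_ja_j+3a_{123}-2(a_{12}+a_{13}+a_{23}),\\
H(Y)-\hat S_{conf}&=\tfrac12\big(\textstyle\sum_ja_j-a_{123}\big),\\
\tfrac13\textstyle\sum_jH(X_j|Y)-\hat S_{vib}&=\tfrac16\big(3a_{123}-\textstyle\sum_ja_j\big).
\end{align*}
Every $a_J$ is nonnegative, so part (a) follows.

For part (b), let $D_k=I(X_i;X_j|X_k)$ for $\{i,j,k\}=\{1,2,3\}$, so that $D=D_1+D_2+D_3$. Apply Lemma 2 with $A=(X_1,X_2)$ and $B=X_3$, with $W$ independent of all three snapshots, and set $Y=B^*$. In what follows each $a_J$ is computed at fixed $W$ and then averaged.

The choices $C=X_1$ and $C=X_2$ give
\[
a_1\le D_1+\lambda(D),\qquad a_2\le D_2+\lambda(D).
\]
Next, at fixed $W$,
\[
H(Y|X_3)=H(Y|X_1,X_3)+I(Y;X_1|X_3)\le H(Y|X_1)+I(X_2;X_1|X_3)+H(Y|X_2),
\]
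so that $a_3\le a_1+a_2+D_3$. Finally, for $j=1,2$ the pair $(X_j,Y)$ has the law of $(X_j,X_3)$ when $W$ is not given. Hence $H(X_j|Y,W)\le H(X_j|X_3)$, and
\[
a_{123}\le a_3+S_3+H(X_1|X_3)+H(X_2|X_3)-S_{123}=a_3+D_3 .
\]
Adding these bounds, the mean of ${\cal E}(Y)$ is at most $3(a_1+a_2+D_3)\le3D+6\lambda(D)$. Some value of $W$ does at least as well as the mean, and for that value $Y$ is a function of $X_1$ and $X_2$. \hfill$\square$

\medskip
\noindent{\it Local backbones.} Let the snapshots be jointly stationary. Tile the sample with cubes of side $\xi$, apply in each cube the function given by Theorem 2(b), and let $Y$ collect the results. We have
\[
{\cal E}(Y)=4H(Y)+2\sum_jH(X_j|Y)-\Sigma,\qquad \Sigma=S_1+S_2+S_3+S_{123}.
\]
The first two terms are subadditive over cubes. Marking the quantities of one cube by a superscript $\xi$, we obtain
\[
\frac{{\cal E}(Y)}{V}\le\frac{3D^\xi+6\lambda(D^\xi)}{\xi^d}+\frac{\Sigma^\xi}{\xi^d}-\frac{\Sigma}{V}.
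\]
As $V\to\infty$ and then $\xi\to\infty$, the right side tends to $3\lim D/V$.

\medskip
\noindent{\it Proof of Theorem 3.} Write $u=H(Y_t|Y_0)$ and $v=I(X_0;X_t|Y_t)$. By detailed balance, both are unchanged when the times $0$ and $t$ are exchanged. We have
\begin{align*}
I(t)&=I(X_0;Y_t)+v\le H(Y_0)+v,\\
I(t)&\ge I(Y_0;Y_t)=H(Y_0)-u,\\
I(2t)&\ge I(Y_0;Y_{2t})\ge H(Y_0)-2u .
\end{align*}
Thus $\Delta(t)\le2u+v$ and $-v\le H(Y_0)-I(t)\le u$, which proves part (a).

For part (b), let $Z_j=X_{-t_j}$. We apply Lemma 2 in stages, for $j=K,K-1,\dots,1$, with a fresh set of exponentials at each stage; $W$ denotes all of them. Given a configuration $x$ and the values $z_{>j}$ already produced, stage $j$ produces $z_j$ from the conditional law of $Z_j$ given $X_0=x$ and $Z_{>j}=z_{>j}$. Define
\[
\varphi_k(x)=(z_k,\dots,z_K).
\]
For each $W$, these partitions are nested as required.

Fix $k$, and write $t=t_k$, $\Delta=\Delta(t_k)$ and $Y_0=\varphi_k(X_0)$. The past and the future are independent given $X_0$. By downward induction on $j$, it follows that $(X_0,X_t,z_j,\dots,z_K)$ has the law of $(X_0,X_t,Z_j,\dots,Z_K)$. Lemma 2, with $A=(X_0,z_{>j})$ and $C=(X_t,z_{>j})$, gives
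\[
H(z_j|z_{>j},X_t,W)\le I_j+\lambda(I_j),\qquad I_j=I(X_0;Z_j|Z_{>j},X_t).
\]
By the chain rule and the Markov property,
\[
\sum_{j\ge k}I_j=I(X_0;Z_k,\dots,Z_K|X_t)=I(X_0;Z_k)-I(X_t;Z_k)=\Delta .
\]
Summing over $j\ge k$ therefore yields
\begin{equation}\label{read}
H(Y_0|X_t,W)\le\Delta+K\lambda(\Delta).
\end{equation}
Since $W$ is independent of the trajectory, $I(Y_0;X_t|W)\ge I(z_k;X_t)=I(2t)$. Hence
\begin{equation}\label{therm}
\langle v\rangle=I(X_0;X_t|Y_0,W)=I(t)-I(Y_0;X_t|W)\le\Delta .
\end{equation}
Lastly, at fixed $W$,
\[
u=H(Y_0|Y_t)=H(Y_0|X_t)+I(Y_0;X_t|Y_t)\le H(Y_0|X_t)+v .
\]
Together with Eqs.~(\ref{read}) and (\ref{therm}), this gives $\langle u+v\rangle\le3\Delta+K\lambda(\Delta)$. \hfill$\square$

\medskip
\noindent{\it Survival probability.} By detailed balance and $P_t=P_{t/2}^2$, the matrix $g(y,y')=P(Y_0=y,Y_t=y')$ is symmetric and positive semidefinite. Hence $g(y,y')^2\le g(y,y)\,g(y',y')$. Taking logarithms and averaging gives $\langle\log g(Y_0,Y_t)\rangle\le\langle\log g(Y_0,Y_0)\rangle$. Subtracting $\langle\log P(Y_0)\rangle$ from both sides gives $-H(Y_t|Y_0)\le\langle\log P(Y_t=Y_0|Y_0)\rangle$, as stated in the text.

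\subsection*{The Ising model with slow spins}

\noindent{\it Serial protocol.} We check the hypotheses of Theorem 1(b). At $k_BT=3J$ the Gibbs measure is unique and mixing. The snapshots are translation-covariant functions of the initial configuration, of the independent labels, and of the independent clocks and random numbers of the dynamics. They are therefore jointly ergodic.

With positive probability, the origin is updated during $(0,t)$ and none of its neighbors is updated between its last update and time $t$. The random number used in that last update then affects only the spin at the origin, which takes each value with probability at least $(1+e^{8J/k_BT})^{-1}$. This spin thus has positive entropy given the labels, the initial snapshot and all other spins at time $t$. Hence $s(X_t|X_0)>0$, and $s(X_0|X_t)>0$ by reversibility. Theorem 1(b) applies, with or without the labels.

\medskip
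\noindent{\it Stacked protocol.} Fast sites have density $0.2<1/3$, so by counting self-avoiding paths their connected clusters are almost surely finite. Given the backbone $Y$ at time $0$, the clusters are independent in equilibrium. Form an ideal triple from $X_0$ and two further snapshots, obtained by keeping $Y$ and resampling every cluster independently. Each of these snapshots determines $Y$, so the ideal triple has entropies per site $s(Y)+|J|\,s_{vib}$ for each subset $J$. Its defect per site vanishes, and Eq.~(\ref{est}) returns $s_{vib}$.

We couple this triple to $(X_0,X_t,X_{2t})$. Run each cluster $C$ with its true clocks and random numbers, but with its slow neighbors held at their initial values. This reproduces the true dynamics up to time $2t$ unless one of at most $4|C|$ slow neighbors is updated, which has probability at most $8|C|pt$.

The modified dynamics is a finite irreducible chain. Let $\beta_C(t)$ be its total variation distance from equilibrium at time $t$, maximized over initial and boundary spins, so that $\beta_C(t)\to0$ as $t\to\infty$. Its configurations at times $t$ and $2t$ can be coupled to two fresh equilibrium samples, with failure probability at most $2\beta_C(t)$.

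A given spin of a given snapshot therefore differs from its ideal counterpart with probability at most
\[
\eta=2pt+\big\langle\min\{1,\;8|C|pt+2\beta_C(t)\}\big\rangle ,
\]
where $C$ is the cluster of the origin, empty if the origin is slow. By dominated convergence, $\eta\to0$ when $t\to\infty$ and $pt\to0$. For $\eta\le1/2$, Fano's inequality shows that each $S_J/V$ differs from its ideal value by at most $3h(\eta)$, where $h$ is the binary entropy. This bound does not depend on $V$, and the limits stated in the text follow.

\end{document}
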